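\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}

\title{Gelfand--Tsetlin polytopes:\\
the growth of vertex denominators and the universality of faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Loera and McAllister showed that vertices of Gelfand--Tsetlin polytopes for
$\mathfrak{gl}_n$ can have denominators linear in $n$. Howard and McAllister
raised this to about $2^{n/2}$. We prove that the largest denominator is
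$n^{n/2}e^{O(n)}$, improving both the lower and the upper bound. For large $n$,
one explicit Gelfand--Tsetlin polytope $S_n$ has a vertex of denominator $q$ for
\emph{every} $q\le (n/225)^{n/2}$. We also prove that every rational polytope
is lattice isomorphic to a face of $S_n$ for all large $n$.
\end{abstract}

\section{Introduction}

A \emph{Gelfand--Tsetlin (GT) pattern of order $n$} is a real array
$(x_{ij})_{1\le i\le j\le n}$ with $x_{i,j+1}\ge x_{ij}\ge x_{i+1,j+1}$. Its
$j$th row is $(x_{1j},\dots,x_{jj})$, and row $n$ is the top row. For
$\lambda,\mu\in\Z^n$, the \emph{GT polytope} $GT(\lambda,\mu)$ consists of the
patterns with top row $\lambda$ whose $j$th row has sum $\mu_1+\dots+\mu_j$ for
every $j$. Its lattice points are counted by the Kostka number
$K_{\lambda\mu}$. We allow negative entries. This is harmless, because adding
one integer to all entries is a lattice translation.

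The \emph{denominator} $\den(x)$ of a rational point is the least positive
integer $q$ such that $qx$ is integral. The denominator $\den(P)$ of a rational
polytope is the least common multiple of the denominators of its vertices. Let
$D(n)$ be the largest denominator of a vertex of a GT polytope of order $n$.

\subsection*{Previous results}

Berenstein and Kirillov \cite{BK} conjectured that all GT polytopes are
integral. This is true for $n\le4$ and false for $n\ge5$ \cite{DM,KTT}.
De Loera and McAllister \cite{DM} showed that the dimension of the smallest face
containing a pattern is the nullity of its \emph{tiling matrix}. They used this
to construct a vertex of denominator $k$ in order $2k+1$.

The best lower bound on $D(n)$ that I know of is due to Howard and McAllister
\cite{HM}. For $n=3k\ge6$ they found a vertex of denominator
$2^{\lfloor n/2\rfloor-2}$ in $GT((k,k,k,0,\dots,0),(1^n))$. Alexandersson
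\cite{Al} later classified the integral GT polytopes of weight $(1^n)$.

In the other direction, the arXiv version of \cite{DM} gives the upper bound
$(n-1)^{\binom{n+1}2-n-1}$. The same determinant argument gives $(n-1)!$ if one
bounds a minor by the product of its row sums, so I regard a factorial bound as
known. Thus the known range was
\[
2^{\,n/2-O(1)}\le D(n)\le n^{n}e^{O(n)} .
\]

\subsection*{New results}

Put $k=\lfloor (n-1)/2\rfloor$. Let $\rho_n\in\Z^n$ be the vector
$(k,k-1,\dots,-k)$, with the entry $0$ written twice if $n$ is even. Define
\[
S_n=GT(\rho_n,(0,\dots,0)).
\]
For $n=2k+1$ this is a translate of $GT((2k,2k-1,\dots,1,0),(k,\dots,k))$.

\begin{theorem}\label{thm:den}
\leavevmode
\begin{enumerate}
\item[(a)] For $n\ge4$, every vertex of every GT polytope of order $n$ has
denominator at most $\bigl(\frac{n+5}{3}\bigr)^{(n-2)/2}$.
\item[(b)] For all sufficiently large $n$ and every integer $q$ with
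$1\le q\le (n/225)^{n/2}$, the polytope $S_n$ has a vertex of denominator
exactly $q$. One entry of this vertex is congruent to $1/q$ modulo $1$.
\end{enumerate}
In particular, for all large $n$,
\[
(n/225)^{n/2}\le D(n)\le (n/3)^{n/2},
\qquad\text{so}\qquad
\log D(n)=\tfrac12 n\log n+O(n).
\]
\end{theorem}

I have not optimized the constants $225$ and $3$, and I do not determine the
$O(n)$ term.

The tiling theorem of \cite{DM} computes the dimension of a face. Our second
theorem determines which polytopes occur as faces. Call $P'\subset\R^N$ a
\emph{copy} of $P\subset\R^d$ if $P'=\phi(P)$, where $\phi$ is an affine map
with integer coefficients and, for each $i$, some coordinate of $\phi(z)$ is
$z_i$ plus an integer constant. Such a map has an affine left inverse with
integer coefficients. So it preserves the face lattice, the denominators of
points, and the Ehrhart function. A copy of a copy is a copy. If $P'$ is a copy
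of $P$, then $UP'$ is a copy of $UP$ for every positive integer $U$.

\begin{theorem}\label{thm:univ}
Let $P$ be a rational polytope. For all sufficiently large $n$, some face of
$S_n$ is a copy of $P$. Moreover, some face of $US_m=GT(U\rho_m,0)$ is a copy
of $P$, where $m$ and $\log U$ are bounded by a polynomial in the bit size of a
linear system defining $P$.
\end{theorem}

The Ehrhart function of a GT polytope is a polynomial \cite{KR,DM}. By
Theorem~\ref{thm:univ}, the faces of these polytopes nevertheless realize every
Ehrhart quasi-polynomial.

The \emph{GT semigroup} of $P=GT(\lambda,\mu)$ is the additive semigroup of
pairs $(x,d)$, where $d\in\Z_{\ge0}$ is the degree and $x$ is a lattice point
of $dP$.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item[(i)] The least order in which $q$ is the denominator of a vertex of a GT
polytope is $(2+o(1))\log q/\log\log q$ as $q\to\infty$.
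\item[(ii)] $\log\log\den(S_n)=\frac12n\log n+O(n)$. The same estimate holds
for the maximum of $\den(P)$ over all GT polytopes $P$ of order $n$.
\item[(iii)] For large $n$, the GT semigroup of $S_n$ has an irreducible
element in every degree $1\le q\le(n/225)^{n/2}$. The largest degree of an
irreducible element of any GT semigroup of order $n$ is $n^{n/2}e^{O(n)}$.
\end{enumerate}
\end{corollary}

Part (i) improves the order $2q+1$ of \cite{DM}. Part (ii) says that the least
integral dilate of $S_n$ is doubly exponential, although its Ehrhart function
is a polynomial. Part (iii) improves the exponential lower bound of \cite{HM}
on the largest generator degree.

The proof has a by-product. Shah \cite{Sh} showed that determinants of
$N\times N$ matrices with entries in $\{0,1\}$ take every integer value up to
$\Omega(2^N/N)$, which is the best bound I know of. We reach Hadamard's upper
bound up to a factor $e^{O(N)}$.

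\begin{corollary}\label{cor:det}
For large $N$, every integer $q$ with $|q|\le (N/9)^{N/2}$ is the determinant
of an $N\times N$ matrix with entries in $\{0,1\}$.
\end{corollary}

\subsection*{Method and credit}

Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:real} realizes
systems of linear equations with $0/1$ coefficients as faces of $S_n$, using
essentially one row of the pattern per equation. Section~\ref{sec:had} builds a
short system that encodes a prescribed integer $q$. The remaining sections
combine these tools.

Tiles and tiling matrices come from \cite{DM}. The use of Hadamard matrices to
force integers of size about $n^{n/2}$ in systems with small coefficients is in
the spirit of H\aa stad \cite{Ha} and Alon and V\~u \cite{AV}.
Theorem~\ref{thm:univ} is an analogue of the universality theorem of De Loera
and Onn \cite{DO} for three-way transportation polytopes, and it uses the same
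standard reduction of coefficients by binary expansion.

We use the following classical results.
\begin{itemize}
\item (Paley \cite{Pa}.) Let $m\equiv3\pmod4$ be prime and $b=(m+1)/4$. Let $H$
be the $m\times m$ matrix with $H_{rs}=1$ if $r-s$ is a nonzero square modulo
$m$, and $H_{rs}=0$ otherwise. Then, with $J$ the all-ones matrix,
\begin{equation}\label{eq:paley}
H^{\mathsf T}H=b\,\mathrm{Id}+(b-1)J .
\end{equation}
\item (Consequences of the prime number theorem for arithmetic progressions
with its classical error term \cite{Da}.) For all large $X$ there is a prime
$m\equiv3\pmod 4$ in $[X-X/\log^2X,\,X]$. Also
$\log\lcm(1,\dots,N)\sim N$.
\end{itemize}

\section{Coordinates, and the upper bound}\label{sec:upper}

Place $x_{ij}$ in the \emph{cell} $(j,p)$, where $p=j+1-2i$ is its
\emph{position}. The cells form the triangle
\[
\Delta_n=\{(j,p): 1\le j\le n,\ |p|\le j-1,\ p\equiv j-1 \ (\mathrm{mod}\ 2)\}.
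\]
Two cells are \emph{adjacent} if their rows differ by $1$ and their positions
differ by $1$. If $(j,p)\in\Delta_n$ and $j<n$, then both upper neighbours
$(j+1,p\pm1)$ lie in $\Delta_n$.

Rows $j$ and $j+1$ together have exactly one cell in each position
$-j,\dots,j$. The list of these cells in order of position is the
\emph{zigzag} of the two rows. Consecutive cells of a zigzag are adjacent and
lie in different rows. The GT inequalities say exactly that \emph{the entries
weakly increase along every zigzag}. In particular, the cells of a zigzag that
carry a given value are consecutive. We call them a \emph{run}.

\begin{proof}[Proof of Theorem~\ref{thm:den}(a)]
Let $x$ be a vertex. Join adjacent cells that have equal entries. The connected
components are the \emph{tiles}, and a tile is \emph{free} if it meets neither
row $1$ nor row $n$. Entries outside the free tiles are integers. Let
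$C_1,\dots,C_s$ be the free tiles and $v=(v_1,\dots,v_s)$ their values. We may
assume $s\ge1$.

Let $a_{j\ell}$ be the number of cells of $C_\ell$ in row $j$, and let $A$ be
the $n\times s$ matrix $(a_{j\ell})$. The row sums of $x$ are integers, so $Av$
is integral. As in \cite{DM}, $A$ has rank $s$. Indeed, if $A\eta=0$ with
$\eta\neq0$ small, then replacing $v$ by $v\pm\eta$ gives two distinct points
of the polytope with midpoint $x$. Rows $1$ and $n$ of $A$ vanish, so
$s\le n-2$.

Define $M_{j\ell}=a_{j+1,\ell}-a_{j\ell}$ for $1\le j<n$. Then $M$ has rank $s$
and $Mv$ is integral. If $C_\ell$ meets a zigzag, it meets it in a single run.
Hence $|M_{j\ell}|\le1$.

The rows that meet $C_\ell$ form an interval. So there are exactly two indices
$j$ with $\{a_{j\ell},a_{j+1,\ell}\}=\{0,1\}$. For all other $j$ we have
\[
M_{j\ell}^2\le \tfrac13(a_{j\ell}+a_{j+1,\ell}),
\]
because two distinct positive integers have sum at least $3$. At each of the
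two exceptional indices this inequality fails by $2/3$. Therefore
$\sum_jM_{j\ell}^2\le\frac23|C_\ell|+\frac43$. Since
$\sum_\ell|C_\ell|\le 2+\dots+(n-1)=(n-2)(n+1)/2$, we get
\[
\sum_{j,\ell}M_{j\ell}^2\le W:=\frac{(n-2)(n+5)}3 .
\]

Let $M'$ be a nonsingular $s\times s$ submatrix of $M$. By Cramer's rule,
$\den(x)$ divides $\det M'$. Hadamard's inequality and the AM--GM inequality
give $(\det M')^2\le (W/s)^s$. This function of $s$ increases for $s\le W/e$,
and $n-2\le W/e$ when $n\ge4$. Hence $(\det M')^2\le((n+5)/3)^{n-2}$.
\end{proof}

The next lemma handles even orders and dilations.

\begin{lemma}\label{lem:dil}
Let $m$ be odd, let $U$ be a positive integer, and let $n\ge U(m-1)+1$. Then
some face of $S_n$ is a copy of $US_m$.
\end{lemma}

\begin{proof}
Write $m=2k+1$ and $K=\lfloor(n-1)/2\rfloor\ge Uk$. Let
$\Lambda=\{Ui:-k\le i\le k\}$, and let $\alpha_1,\dots,\alpha_{K-k}$ be the
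elements of $\{1,\dots,K\}\setminus\Lambda$. Define rows $m,\dots,n$ as
multisets. Row $m+2r$ is $\Lambda\cup\{\pm\alpha_1,\dots,\pm\alpha_r\}$, and
row $m+2r+1$ is the same with one extra $0$. Each row has sum $0$, and row $n$
is $\rho_n$.

Two consecutive sorted rows satisfy the GT inequalities if and only if, for
every real $\tau$, the number of entries $\ge\tau$ grows by $0$ or $1$ from the
lower row to the upper row. This holds when we insert a $0$. It also holds when
we replace a $0$ by $\alpha$ and $-\alpha$. So our rows satisfy the
inequalities.

Every value in one of these rows below the top also occurs in the next row. Its
run in their zigzag therefore meets both rows. So every entry in rows
$m,\dots,n-1$ equals one of its upper neighbours. These equalities define a
face of $S_n$. The face consists exactly of the points of $S_n$ whose rows
$m,\dots,n$ are the ones above. Row $m$ is $U\rho_m$, so this face is a copy of
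$US_m$.
\end{proof}

\section{Linear systems as faces}\label{sec:real}

Row $j$ of a pattern has only $j$ cells, so it can involve only $O(j)$
unknowns. To use nearly all rows, we let different groups of unknowns occupy
different ranges of rows.

A \emph{block system} consists of a finite set of variables
$V=V_0\sqcup V_1\sqcup\dots\sqcup V_T$ and, for each $1\le t\le T$, a finite
list $\E_t$ of subsets of $V_0\cup V_t$. Here $T\ge1$, and the sets $V_t$ may
be empty. Let $\E$ consist of the members of all the $\E_t$ together with the
sets $V_0,\dots,V_T$. For $E\subseteq V$ write $z(E)=\sum_{\ell\in E}z_\ell$,
and let $\one_E$ be the indicator vector of $E$.

The system \emph{fits in order $n$} if there are disjoint integer intervals
$I_1,\dots,I_T$, whose union is an interval $I\subseteq\{1,\dots,n-3\}$, such
that
\begin{equation}\label{eq:fit}
|I_t|=|\E_t|+3,\qquad
|V_0|+|V_t|\le 2\Bigl\lfloor\frac{\min I_t}{18}\Bigr\rfloor
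\qquad(1\le t\le T).
\end{equation}

\begin{proposition}\label{prop:real}
Suppose that a block system fits in order $n$, where $n$ is odd. For each
$E\in\E$ let $\beta_E$ be an integer with $0\le\beta_E\le|E|$. Then some face
of $S_n$ is a copy of
\[
Q=\{z\in[-1,2]^V: z(E)=\beta_E\text{ for all }E\in\E\}.
\]
\end{proposition}

\begin{proof}
We construct an array $\Phi(z)$ whose entries are affine functions of $z$, and
show that $\Phi(Q)$ is a face of $S_n$.

\medskip\noindent\emph{Step 1: one equation for each row.}
Define $a_j=(a_{j\ell})_{\ell\in V}\in\{0,1,2\}^V$ for $1\le j\le n$. For
$j\notin I$ put $a_j=0$. As $j$ increases through $I_t$, let $a_j$ run through
\[
\one_{V_0},\qquad
\one_{V_0}+\one_{V_t},\qquad
\one_{V_0}+\one_{V_t}+\one_E\ \ (E\in\E_t),\qquad
\one_{V_0}+\one_{V_t}.
\]
Let $c_j$ be the corresponding sum of the numbers
$\beta_{V_0},\beta_{V_t},\beta_E$, with $c_j=0$ for $j\notin I$. Then
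\begin{equation}\label{eq:Q}
Q=\{z\in[-1,2]^V: a_j\cdot z=c_j\text{ for all }j\},
\qquad 0\le c_j\le a_j\cdot\one_V .
\end{equation}

The \emph{lifetime} of a variable $\ell$ is $\{j:a_{j\ell}>0\}$. It is $I$ for
$\ell\in V_0$, and it is $I_t\setminus\{\min I_t\}$ for $\ell\in V_t$ with
$t\ge1$. So each lifetime is an interval of at least two rows, and
$a_{j\ell}=1$ at both of its ends. For distinct $t,t'\ge1$, the lifetimes of
variables in $V_t$ and $V_{t'}$ are separated by at least one row.

\medskip\noindent\emph{Step 2: walls and channels.}
We define the array on all cells $(j,p)$ with $1\le j\le n$ and
$p\equiv j-1\pmod2$. The array $\Phi(z)$ is its restriction to $\Delta_n$.

A cell with $|p|\in\{6i,6i+1\}$ for some $i\ge0$ is a \emph{wall} cell. Its
entry is $3i\sgn(p)$.

For $\epsilon=\pm1$ and $i\ge0$, the \emph{channel} $(\epsilon,i)$ consists of
the cells with $p=\epsilon(6i+r)$ and $r\in\{2,3,4,5\}$. We write an entry of
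this channel as $\epsilon(3i+h)$ and call $h$ its \emph{local value}. In the
same notation, the neighbouring walls have local value $0$ at $r=0,1$ and local
value $3$ at $r=6,7$.

A channel has two cells in each row. In row $n$ these are $r=2,4$, and we give
them local values $1,2$. Thus the entry at $(n,p)$ is $p/2$, and the top row of
$\Phi(z)$ is $\rho_n$. In a row $j<n$, the local values are determined by a
\emph{width} in $\{0,1,2\}$ and a \emph{label} $v$:
\begin{equation}\label{eq:table}
\begin{array}{l|ccc}
 &\text{width }0&\text{width }1&\text{width }2\\ \hline
j\text{ odd }(r=2,4)&(0,3)&(0,v)&(v,v)\\
j\text{ even }(r=3,5)&(0,3)&(v,3)&(v,v)
\end{array}
\end{equation}
For example, here are six rows of a channel and its two walls, with widths
$0,1,2,2,1,0$ and columns $r=0,\dots,7$:
\[
\begin{array}{cccccccc}
 &0& &0& &3& &3\\
0& &0& &v& &3& \\
 &0& &v& &v& &3\\
0& &v& &v& &3& \\
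 &0& &v& &3& &3\\
0& &0& &3& &3&
\end{array}
\]

For $g\ge0$, \emph{group} $g$ consists of the six channels $(\pm1,3g)$,
$(\pm1,3g+1)$, $(\pm1,3g+2)$. It is \emph{available} in row $j$ if
$g<\lfloor j/18\rfloor$. In that case its positions satisfy
$|p|\le18g+17\le j-1$, so all its cells in row $j$ lie in $\Delta_n$.

The channels $(\pm1,3g)$ are the \emph{working channels}. List them in the
order $(1,0)$, $(-1,0)$, $(1,3)$, $(-1,3),\dots$. Assign the variables of $V_0$
bijectively to the first $|V_0|$ of them. For each $t\ge1$, assign the
variables of $V_t$ bijectively to those numbered $|V_0|+1,\dots,|V_0|+|V_t|$.
Different blocks thus reuse the same channels. In a row $j$ in the lifetime of
$\ell$, give the channel $(\epsilon,i)$ of $\ell$ the width $a_{j\ell}$ and the
label
\[
v=1+z_\ell\quad\text{if }\epsilon=1,\qquad
v=2-z_\ell\quad\text{if }\epsilon=-1 .
\]
In all its other rows $j\le n-2$, a working channel has width $0$. This
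includes row $n-2$. In row $n-1$ it has width $1$ and constant label $1$.

By \eqref{eq:fit}, the channel of $\ell$ belongs to an available group
throughout the lifetime of $\ell$. So exactly $a_{j\ell}$ entries in row $j$ of
$\Phi(z)$ depend on $z_\ell$. For either sign $\epsilon$, each of them is
$z_\ell$ plus an integer.

The other channels are \emph{ballast channels}. The channels $(\pm1,3g+1)$ have
constant label $1$, and the channels $(\pm1,3g+2)$ have constant label $2$. For
now they have width $1$ in every row $j<n$. Step 3 changes some of these widths
to $2$, in rows $j\in I$ only.

Whatever changes are made in Step 3, every channel has these two properties.
\begin{itemize}
\item[(P1)] Its widths in consecutive rows below row $n$ differ by at most $1$.
If both widths are positive, the two labels are the same.
\item[(P2)] In row $n-1$ it has width $1$ and constant label $1$ or $2$.
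\end{itemize}

\medskip\noindent\emph{Step 3: the row sums.}
While all ballast widths are $1$, row $j$ of $\Phi(z)$ has sum
$a_j\cdot z+\gamma_j$ for some integer $\gamma_j$. If $j\notin I$, the entries
at $p$ and $-p$ cancel, and the sum is $0$. If $j\in I$, everything cancels in
this way except the working channels of the $\lfloor j/18\rfloor$ available
groups.

Fix $j\in I$. By \eqref{eq:Q} there is a point $z\in[0,1]^V$, depending on $j$,
with $a_j\cdot z=c_j$. At this point all labels lie in $[1,2]$. By
\eqref{eq:table}, the two local values of a channel then have sum in $[1,4]$ if
$j$ is odd, and in $[2,5]$ if $j$ is even. The two working channels of a group
contribute the difference of two such sums, which lies in $[-3,3]$. Hence
\[
|c_j+\gamma_j|\le3\lfloor j/18\rfloor .
\]

Changing the width of a ballast channel $(\epsilon,i)$ in an available group
from $1$ to $2$ adds $\epsilon v$ to the row sum if $j$ is odd, and adds
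$\epsilon(v-3)$ if $j$ is even. In both cases the four ballast channels of the
group offer the independent increments $1,-1,2,-2$. So each available group can
add any integer in $[-3,3]$. Choose the ballast widths in row $j$ so that the
total increment is $-(c_j+\gamma_j)$.

Doing this for each $j\in I$ completes the definition of $\Phi$. For all
$z\in\R^V$ and all $j$,
\begin{equation}\label{eq:rowsum}
\text{row $j$ of $\Phi(z)$ has sum }a_j\cdot z-c_j .
\end{equation}

\medskip\noindent\emph{Step 4: the inequalities.}
Consider a channel in two consecutive rows below row $n$. By (P1) and
\eqref{eq:table}, its local values at $r=2,3,4,5$ form one of the following
words. The heading gives the width in the odd row and then the width in the even
row.
\begin{equation}\label{eq:words}
\begin{array}{ccccccc}
(0,0)&(1,0)&(0,1)&(1,1)&(2,1)&(1,2)&(2,2)\\ \hline
0\,0\,3\,3&0\,0\,v\,3&0\,v\,3\,3&0\,v\,v\,3&v\,v\,v\,3&0\,v\,v\,v&v\,v\,v\,v
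\end{array}
\end{equation}
In rows $n-1$ and $n$ the word is $1\,v\,2\,3$ with $v\in\{1,2\}$, by (P2).
Each word is preceded by the wall $0\,0$ and followed by the wall $3\,3$.

For either sign $\epsilon$, the entries weakly increase with $p$ exactly when
the local values weakly increase with $r$. So $\Phi(z)$ is a GT pattern if all
labels lie in $[0,3]$, that is, if $z\in[-1,2]^V$.

Conversely, suppose that $\Phi(z)$ is a GT pattern, and let $j$ be in the
lifetime of $\ell$. By availability, the zigzag of rows $j,j+1$ in $\Delta_n$
contains the positions $r=1,\dots,6$ for the channel of $\ell$. So the label of
$\ell$ lies between the wall values $0$ and $3$, and $z_\ell\in[-1,2]$.
Together with \eqref{eq:Q} and \eqref{eq:rowsum}, this proves
\begin{equation}\label{eq:iff}
\Phi(z)\in S_n\iff z\in Q .
\end{equation}

\medskip\noindent\emph{Step 5: the image is a face.}
Call two adjacent cells of $\Delta_n$ \emph{tied} if their entries in $\Phi(z)$
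are the same affine function of $z$. Let $F$ be the set of points of $S_n$ in
which tied cells have equal entries. It is obtained by turning some GT
inequalities into equalities, so it is a face. By \eqref{eq:iff},
$\Phi(Q)\subseteq F$. The reverse inclusion follows from two claims.

\emph{Claim 1: every cell of $\Delta_n$ in a row $j<n$ whose entry is constant
is tied to an upper neighbour.} Both upper neighbours lie in $\Delta_n$, so we
only need to inspect the words for rows $j$ and $j+1$.
\begin{itemize}
\item A wall occupies at least two consecutive positions, so the claim holds
for wall cells.
\item A channel cell with local value $0$ or $3$ lies in the same run as the
neighbouring wall.
\item A cell carrying a constant label in a row $j\le n-2$ lies in a ballast
channel. That channel has positive width in both rows, so by \eqref{eq:words}
the cell lies in a run of at least two letters $v$.
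\item In row $n-1$, the letter $v$ of the word $1\,v\,2\,3$ equals one of its
two neighbours.
\end{itemize}

\emph{Claim 2: the cells whose entries depend on $z_\ell$ are connected by
ties.} They all lie in $\Delta_n$. For any two consecutive rows in the lifetime
of $\ell$, they form a single run meeting both rows, by \eqref{eq:words}. The
lifetime is an interval of at least two rows, so the claim follows.

Now let $x\in F$. By Claim 1 and downward induction from the top row, $x$
agrees with $\Phi$ on all cells with constant entries. By Claim 2, $x$ is
constant on the cells of each variable. Hence $x=\Phi(z)$ for some $z\in\R^V$,
and $z\in Q$ by \eqref{eq:iff}. So $F=\Phi(Q)$.

Finally, $\Phi$ has integer coefficients, and each $z_\ell$ occurs as an entry
up to an integer constant. Thus $F$ is a copy of $Q$.
\end{proof}

\section{A short system that encodes a given integer}\label{sec:had}

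By \eqref{eq:paley}, the equations $\sum_iu_i=0$ and $w+Hu=0$ imply
$H^{\mathsf T}w=-bu$. So $m+1$ auxiliary variables let us multiply $m-1$
different quantities by $b\approx m/4$, using only coefficients $0$ and $1$. We
feed the output of each multiplication into the next one, and so evaluate the
digit expansion of $q$ by Horner's rule.

Let $m_1,\dots,m_T$ be primes congruent to $3$ modulo $4$. Let $H_t$ be the
matrix in \eqref{eq:paley} for $m_t$, and put
\[
b_t=\frac{m_t+1}4,\qquad
B=\prod_{t=1}^Tb_t^{\,m_t-1},\qquad
L_t=\sum_{t'\le t}(m_{t'}-1),\qquad L_0=0,\qquad L=L_T .
\]
Let $R\ge1$ be an integer with $2^R\ge\max_tb_t$, and let $q$ be an integer
with $1\le q<B$. Repeated division with remainder, starting from $q_L=q$, gives
integers $q_i$ and $d_i$ with
\[
q_i=b_tq_{i-1}+d_i,\qquad 0\le d_i<b_t\qquad(L_{t-1}<i\le L_t).
\]
We have $q_0=\lfloor q/B\rfloor=0$. Write $d_i=\sum_{r=0}^{R-1}d_{ir}2^r$ with
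$d_{ir}\in\{0,1\}$.

Introduce the following variables:
\begin{itemize}
\item $f_0,\dots,f_R$, and $g_r,g'_r$ for $0\le r<R$;
\item $y_0,\dots,y_L$;
\item for each $t$, a variable $s_t$ and a vector $w^{(t)}$ of $m_t$ variables.
\end{itemize}
Let $u^{(t)}$ denote the vector $(y_{L_{t-1}},\dots,y_{L_t-1},s_t)$, with
coordinates numbered $1,\dots,m_t$. Impose the $3R+2$ equations
\begin{gather}
f_r+g_r=0,\qquad f_r+g'_r=0,\qquad f_{r+1}+g_r+g'_r=0\qquad(0\le r<R),
\label{eq:A}\\
y_0=0,\qquad y_L=0.\label{eq:B}
\end{gather}
For each $t$, also impose the $2m_t$ equations
\begin{gather}
u^{(t)}_1+\dots+u^{(t)}_{m_t}=0,\qquad w^{(t)}+H_tu^{(t)}=0,\label{eq:C}\\
y_i+\bigl(H_t^{\mathsf T}w^{(t)}\bigr)_{i-L_{t-1}}+\sum_{r=0}^{R-1}d_{ir}g_r=0
\qquad(L_{t-1}<i\le L_t).\label{eq:D}
\end{gather}
Each equation says that a sum of distinct variables is zero. The number of
variables and the number of equations both equal $3R+2+2\sum_tm_t$.

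\begin{lemma}\label{lem:horner}
Let $\Gamma$ be an abelian group. Taking the value of $f_0$ is a bijection from
the solutions of \eqref{eq:A}--\eqref{eq:D} in $\Gamma$ onto
$\{f\in\Gamma:qf=0\}$. In each solution, every variable is an integer multiple
of $f_0$.
\end{lemma}

\begin{proof}
The equations \eqref{eq:A} are equivalent to $f_r=2^rf_0$ and
$g_r=g_r'=-2^rf_0$ for all $r$. The equations \eqref{eq:C} determine $s_t$ and
$w^{(t)}$ as integer combinations of the $y_i$, and they impose no condition on
the $y_i$. By \eqref{eq:paley} they give
$H_t^{\mathsf T}w^{(t)}=-b_tu^{(t)}$.

Since $u^{(t)}_{i-L_{t-1}}=y_{i-1}$, equation \eqref{eq:D} now reads
$y_i=b_ty_{i-1}+d_if_0$. Together with $y_0=0$, these equations are equivalent
to $y_i=q_if_0$ for all $i$. The only remaining equation is $y_L=0$, which says
that $qf_0=0$.
\end{proof}

\section{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:den}(b)]
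We prove the assertion for large odd $n$ and all $q\le(n/221)^{n/2}$. The even
case then follows from Lemma~\ref{lem:dil} with $U=1$ and $m=n-1$, because
$((n-1)/221)^{(n-1)/2}\ge(n/225)^{n/2}$ for large $n$.

\medskip\noindent\emph{Choice of the primes.}
Put $n_1=n-3$. As long as $n_t\ge\sqrt n$, choose a prime $m_t\equiv3\pmod4$
with
\[
\frac{4}{81}\,n_t\le m_t\le\frac{10}{201}\,n_t .
\]
This is possible for large $n$, since $4/81<10/201$. Then put
\[
n_{t+1}=n_t-2m_t-3,\qquad I_t=\{n_{t+1}+1,\dots,n_t\}.
\]
The $n_t$ decrease geometrically. So the process stops after $T=O(\log n)$
steps, with $0.9\sqrt n-3\le n_{T+1}<\sqrt n$. Put $R=\lceil\log_2n\rceil$.

We have $|I_t|=2(m_t-1)+5$, and $j/81\le b_t\le n$ for every $j\in I_t$. Hence
\[
B^2=\prod_{t=1}^Tb_t^{\,|I_t|-5}\ge n^{-5T}\prod_{j=n_{T+1}+1}^{n-3}\frac j{81}.
\]
By Stirling's formula,
\[
2\log B\ge n\log\frac n{81e}-O(\sqrt n\log n).
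\]
Since $81e<221$, we get $B>(n/221)^{n/2}$ for large $n$. So the system
\eqref{eq:A}--\eqref{eq:D} is defined for every $q$ in our range.

\medskip\noindent\emph{The block system.}
Add new variables $\sigma_0,\dots,\sigma_T$, which occur in none of the
equations \eqref{eq:A}--\eqref{eq:D}. Identify each equation with its set of
variables, and form $T+1$ blocks as follows.
\begin{itemize}
\item $V_0$ consists of all $f_r,g_r,g_r'$, the variables
$y_{L_0},\dots,y_{L_T}$, and $\sigma_0$. So $|V_0|=3R+T+3=O(\log n)$.
\item For $1\le t\le T$, the set $V_t$ consists of the $y_i$ with
$L_{t-1}<i<L_t$, the entries of $w^{(t)}$, and $s_t$ and $\sigma_t$. The list
$\E_t$ consists of the equations \eqref{eq:C} and \eqref{eq:D} for this $t$.
They involve only variables of $V_0\cup V_t$, and $|V_t|=|\E_t|=2m_t$.
\item $V_{T+1}$ is empty, and $\E_{T+1}$ consists of \eqref{eq:A} and
\eqref{eq:B}. Let $I_{T+1}$ be the interval of $3R+5$ integers ending at
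$n_{T+1}$.
\end{itemize}

We check \eqref{eq:fit}. The intervals have the required lengths, and their
union is an interval ending at $n-3$. For $t\le T$ we have
$\min I_t=n_t-2m_t-2\ge18.1\,m_t-2$. Therefore
\[
2\Bigl\lfloor\frac{\min I_t}{18}\Bigr\rfloor
\ge2m_t+\frac{m_t}{90}-3\ge|V_t|+|V_0|
\]
for large $n$, because $m_t\ge4\sqrt n/81$ and $|V_0|=O(\log n)$. For the last
block, $\min I_{T+1}\ge\sqrt n/2$ for large $n$, which also suffices. So the
system fits in order $n$. None of these estimates depends on $q$.

\medskip\noindent\emph{The vertex.}
By Lemma~\ref{lem:horner}, the equations \eqref{eq:A}--\eqref{eq:D} have a
solution in $\R/\Z$ with $f_0=1/q$. For $0\le t\le T$, choose $\sigma_t$ so
that the variables of $V_t$ sum to $0$ in $\R/\Z$. Let $z^*\in[0,1)^V$ be the
vector of representatives. Its coordinates lie in $\frac1q\Z$, and one of them
is congruent to $1/q$. So $\den(z^*)=q$.

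For $E\in\E$ put $\beta_E=z^*(E)$. This is an integer between $0$ and $|E|$.
Let $Q$ be the polytope of Proposition~\ref{prop:real}. Then $z^*\in Q$.

If $z\in Q$, then $z-z^*$ solves \eqref{eq:A}--\eqref{eq:D} over $\R$. By
Lemma~\ref{lem:horner} with $\Gamma=\R$, it vanishes except possibly in the
coordinates $\sigma_t$. These vanish too, since $(z-z^*)(V_t)=0$. Hence
$Q=\{z^*\}$.

By Proposition~\ref{prop:real}, some face of $S_n$ is a copy of this point.
That face is a vertex of denominator $q$, and one of its entries is congruent
to $1/q$ modulo $1$.
\end{proof}

The last assertion of Theorem~\ref{thm:den} follows from (a) and (b), since
\[
\Bigl(\frac{n+5}3\Bigr)^{(n-2)/2}\le\frac{3e^{5/2}}{n+5}\Bigl(\frac n3\Bigr)^{n/2}.
\]

\section{Universality}

\begin{proof}[Proof of Theorem~\ref{thm:univ}]
Translate $P$ by an integer vector into the nonnegative orthant. Describe it by
inequalities with integer coefficients, and add slack variables. This gives a
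copy of $P$ of the form $\{y\ge0:My=c\}$, with $M$ and $c$ integral.

Add a variable $y_0$ with the equation $y_0=1$. Use it to write each equation
of $My=c$ as an equality of two linear forms with nonnegative integer
coefficients. By adding $y_0$ to both sides, we may assume that both forms are
nonzero.

Compute each form by a sequence of new variables. Each new variable is either a
duplicate of an earlier variable or the sum of two distinct earlier variables.
A variable can be doubled in two such steps, so the coefficients can be built
from their binary expansions. Every new variable is a nonnegative integer
combination of the old ones. We obtain a copy of $P$ defined by $y\ge0$, by
$y_0=1$, and by equations of the forms
\begin{equation}\label{eq:gates}
y_a=y_b,\qquad\qquad y_a+y_b=y_c\quad(a\ne b).
\end{equation}

Let $U\ge 2$ be a power of $2$ that bounds all coordinates on this copy. By
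repeated doubling of $y_0$, add variables ending in a variable $y_*=Uy_0$.
Replace the equation $y_0=1$ by the equivalent equation $y_*=U$. We now have a
copy $P'\subseteq[0,U]^N$ of $P$. The polytope $P''=U^{-1}P'\subseteq[0,1]^N$
is defined by $y\ge0$, by $y_*=1$, and by equations of the forms
\eqref{eq:gates}.

For every index $a$, put $z_a=y_a-1$ and $z'_a=2-y_a$. These variables are
related by $z_a+z'_a=1$. The equation $y_*=1$ and the equations
\eqref{eq:gates} become
\[
z_*=0,\qquad z_a+z'_b=1,\qquad z_a+z_b+z'_c=0 .
\]
All these equations have the form $z(E)=\beta_E$ with $0\le\beta_E\le|E|$. The
bounds $z_a,z_a'\in[-1,2]$ say that $0\le y_a\le3$, and the condition
$y_a\le3$ is redundant. So these equations and bounds define a copy $Q$ of
$P''$.

Regard this as a block system with $T=1$ and $V_0=\emptyset$, where $V_1$
consists of all $2N$ variables. Put $\beta_{V_0}=0$ and $\beta_{V_1}=N$. The
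equation $z(V_1)=N$ follows from the equations $z_a+z_a'=1$, so $Q$ is
unchanged. Taking $\min I_1=18N$, we see that the system fits in order $m$,
where $m$ is the least odd integer with $m\ge18N+|\E_1|+5$.

By Proposition~\ref{prop:real}, some face of $S_m$ is a copy of $P''$. Hence
some face of $US_m$ is a copy of $P'$, and so of $P$. By Lemma~\ref{lem:dil},
some face of $S_n$ is a copy of $P$ for every $n\ge U(m-1)+1$.

It remains to bound the sizes. By Cramer's rule, the vertices of $P$ have
polynomial bit size. So the translation vector and $U$ can be chosen with
polynomial bit size. Since we used binary expansions, $N$ and $|\E_1|$ are
polynomially bounded, and therefore so is $m$.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) Suppose that $q\ge2$ occurs in order $n$. Then $n\ge5$ by \cite{DM,KTT},
and Theorem~\ref{thm:den}(a) gives $\log q\le\frac12n\log n$. Hence
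$n\ge(2-o(1))\log q/\log\log q$. Conversely, fix $\varepsilon>0$ and let
$n=\lceil(2+\varepsilon)\log q/\log\log q\rceil$. Then $q\le(n/225)^{n/2}$ for
large $q$, and Theorem~\ref{thm:den}(b) applies.

(ii) For large $n$, the number $\den(S_n)$ is a multiple of
$\lcm(1,\dots,\lfloor(n/225)^{n/2}\rfloor)$. The denominator of every GT
polytope of order $n$ divides $\lcm(1,\dots,D(n))$. Now use
$\log\lcm(1,\dots,N)\sim N$.

(iii) The semigroup is the set of lattice points in the cone over
$P\times\{1\}$. If $x$ is a vertex of denominator $q$, then $(qx,q)$ is the
primitive lattice vector on an extreme ray. So it is irreducible, as observed
in \cite{HM}. Theorem~\ref{thm:den}(b) now gives the first assertion and the
lower bound.

For the upper bound, let $\xi$ be irreducible. By Carath\'eodory's theorem,
$\xi=\sum_i\theta_i\xi_i$ with $\theta_i\ge0$, where the $\xi_i$ are at most
$\dim P+1\le n^2$ primitive vectors on extreme rays. If some $\theta_i\ge1$,
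then $\xi-\xi_i$ lies in the semigroup, so $\xi=\xi_i$. Otherwise all
$\theta_i<1$. In both cases $\xi$ has degree at most $n^2D(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
Put $R=\lceil\log_2N\rceil$ and $X=(N-3R-2)/2$. Use Section~\ref{sec:had} with
$T=1$ and a prime $m_1\equiv3\pmod4$ in $[X-X/\log^2X,\,X]$. Then
\[
\log B=(m_1-1)\log\frac{m_1+1}4=\frac N2\log\frac N8-o(N),
\]
so $B>(N/9)^{N/2}$ for large $N$.

For $1\le q<B$, the coefficient matrix $M$ of \eqref{eq:A}--\eqref{eq:D} is a
square $0/1$ matrix of size $3R+2+2m_1\le N$. By Lemma~\ref{lem:horner} with
$\Gamma=\R$, it is nonsingular. Hence $Mz=0$ has exactly $|\det M|$ solutions
over $\R/\Z$. By Lemma~\ref{lem:horner} with $\Gamma=\R/\Z$, this number is
$q$. Pad $M$ with an identity block to size $N$. Exchanging two rows gives the
other sign, and the zero matrix gives $q=0$.
\end{proof}

\end{document}
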